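\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thmagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Deterministic random-step Markov processes]
{Deterministic random-step Markov processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary process is a \emph{deterministic random-step Markov process} if
its present state can be produced by drawing a look-back distance
independently of the past and applying a fixed rule to that many past states.
Bushaw, Gunderson and Kalikow proved that every uniform martingale on a
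countable alphabet with a finite dominating measure has this form. They also
proved that, on a finite alphabet, the look-back distance can be given finite
mean exactly when the variations are summable.

This paper derives both statements from one greedy recursion, which has no
parameters to choose, and one inequality. The same recursion characterizes the
deterministic random-step Markov processes on any countable alphabet, as well
as those with finite expected look-back distance. An example answers a
question of Bushaw, Gunderson and Kalikow in the negative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and results}

Kalikow~\cite{Kalikow90} introduced random Markov processes as a version of
Markov chains in which the order of the chain is drawn afresh at each time.
Bushaw, Gunderson and Kalikow~\cite{BGK} showed that, under mild hypotheses,
this draw can be made the only source of randomness at each step. The aim here
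is to give a simpler proof of their theorem.

Throughout, $X=(X_i)_{i\in\ZZ}$ is a stationary process on a finite or
countably infinite alphabet $A$, and $X_{<i}=(X_{i-1},X_{i-2},\ldots)$. A
\emph{past} is a value $x=(x_{-1},x_{-2},\ldots)$ of $X_{<0}$, and its
\emph{$n$-past} is $(x_{-1},\ldots,x_{-n})$. Write
\[
g(a\mid x)=\PP(X_0=a\mid X_{<0}=x),\qquad
g_n(a\mid x)=\PP(X_0=a\mid X_{-1}=x_{-1},\ldots,X_{-n}=x_{-n}).
\]
Conditional probabilities are determined only up to null sets. Accordingly,
statements about pasts are meant for almost every past, and suprema and infima
over pasts are essential ones. The following definitions are those
of~\cite{BGK}.

\begin{defi}\label{def:rm}
A \emph{representation} of $X$ is a stationary coupling of $X$ with an i.i.d.\
sequence $(L_i)_{i\in\ZZ}$ of positive integers, the \emph{look-back
distances}, such that $L_0$ is independent of $X_{<0}$ and, whenever
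$\PP(L_0=n)>0$, the \emph{table values}
\[
q_n(a\mid x)=\PP(X_0=a\mid X_{<0}=x,\ L_0=n)
\]
depend on $x$ only through its $n$-past. The representation is
\emph{deterministic} if every table value is $0$ or $1$. A process with a
(deterministic) representation is a \emph{(deterministic) random-step Markov
process}, or \emph{random Markov process} for short.
\end{defi}

\begin{defi}
The process $X$ is a \emph{uniform martingale} if
$\sup_x\|g(\cdot\mid x)-g_n(\cdot\mid x)\|_{\mathrm{TV}}\to0$. Its
\emph{$n$-th variation} is
\[
\var_n=\sup_{a\in A}\,\sup_x\,|g(a\mid x)-g_n(a\mid x)|.
\]
In particular, $\var_n\to0$ for a uniform martingale.
\end{defi}

\begin{defi}
A \emph{finite dominating measure} for $X$ is a finite measure $\mu$ on $A$
such that $\PP(X_0\in B\mid E)\le\mu(B)$ for all $B\subseteq A$ and all events
$E\in\sigma(X_{<0})$ of positive probability.
\end{defi}

The main theorem of~\cite{BGK} is the following.

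\begin{thm}[Bushaw, Gunderson and Kalikow {\cite[Theorem 1]{BGK}}]
\label{thm:main}
Let $X$ be a stationary process on a countable alphabet $A$.
\begin{enumerate}[(a)]
\item If $X$ is a uniform martingale with a finite dominating measure, then
$X$ is a deterministic random Markov process.
\item If $A$ is finite, then $X$ has a deterministic representation with
$\EE L_0<\infty$ if and only if $\sum_{n\ge1}\var_n<\infty$.
\end{enumerate}
\end{thm}

The proof, in Section~\ref{sec:proof}, is self-contained. It uses the
probability that the $n$-past guarantees to the letter $a$, namely
\[
m_n(a\mid x)=\inf\{g(a\mid y): y\text{ has the same $n$-past as }x\}.
\]

The construction in that proof also shows exactly what can replace the
hypotheses of Theorem~\ref{thm:main}. Put
\[
\beta_n=\sup_x\sum_{a\in A}\bigl(g(a\mid x)-m_n(a\mid x)\bigr),\qquad
\tau_n=\sup_x\,\min_{|B|\le n}\,\sum_{a\notin B}g(a\mid x).
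\]
Thus $\beta_n$ bounds the mass that the $n$-past leaves undecided, and
$\tau_n$ bounds the mass outside the $n$ most likely letters.

\begin{thm}\label{thm:char}
A stationary process on a countable alphabet is a deterministic random Markov
process if and only if $\beta_n+\tau_n\to0$. It has a deterministic
representation with $\EE L_0<\infty$ if and only if
$\sum_{n\ge1}(\beta_n+\tau_n)<\infty$.
\end{thm}

Theorem~\ref{thm:char} is proved in Section~\ref{sec:char} and plays no part
in the proof of Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains
two examples, the second of which settles a question raised in~\cite{BGK}.

\subsection{Background}

The kernel $g$ is a $g$-function in the sense of Keane~\cite{Keane72}.
Kalikow~\cite{Kalikow90} proved that uniform martingales on two letters are
random Markov processes. The lower envelopes $m_n$ go back to
Berbee~\cite{Berbee87}. Comets, Fern\'andez and Ferrari~\cite{CFF} used them
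for perfect simulation, and $1-\beta_n$ corresponds to their threshold $a_n$.
These decompositions do not require the table values to be $0$ or $1$.

The closest argument to ours is the original one in~\cite[Section 2.1]{BGK},
and we know of no later proof. The idea of repeatedly giving a constant weight
to the letter with the most probability left comes from there. In that proof,
each stage selects a truncation of the alphabet and then a depth $n_k$ at
which progress is assured. For part (b), the construction is run again with a
different rule for the depths and with geometrically decreasing thresholds. A
summation by parts then gives $\EE L_0\le2|A|^2(1+\sum_n\var_n)$. Another
construction, for finite alphabets only, starts from a given representation
and re-indexes the binary digits of its table values~\cite[Section 2.2]{BGK}.

The simplification here is to take one step at every depth $n=1,2,\ldots$ and
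to allow a step to have weight zero. No truncations, depths or thresholds then
enter the construction, and no step has to be shown to make progress. Instead,
the mass remaining at step $n$ is bounded in terms of the weight $p_n$ of that
same step, in inequality~\eqref{eq:key}. Since $\sum_np_n\le1$, taking the
limit of this inequality gives (a), and summing it gives the sufficiency in
(b), with $|A|$ in place of $2|A|^2$.

The same greedy rule, applied to a fixed finite family of distributions, is
the coupling algorithm of Kocaoglu, Dimakis, Vishwanath and
Hassibi~\cite{KDVH}. In that setting, a bound on the remaining mass in terms
of the next weight appears in work of Compton, Katz, Qi, Greenewald and
Kocaoglu~\cite[Section 4.2]{CKQGK}. Inequality~\eqref{eq:key} is a bound of
this kind for distributions that become known only gradually, as the depth
grows.

\section{Countable alphabets}

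\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We restate the theorem in the slightly sharper form that will be proved.

\begin{thmagain}
Let $X$ be a stationary process on a countable alphabet $A$.
\begin{enumerate}[(a)]
\item If $\var_n\to0$ and $X$ has a finite dominating measure $\mu$, then $X$
has a deterministic representation.
\item Every representation satisfies $\EE L_0\ge1+\sum_{n\ge1}\var_n$. If $A$
is finite and $\sum_{n\ge1}\var_n<\infty$, then some deterministic
representation satisfies $\EE L_0\le|A|\,(1+\sum_{n\ge1}\var_n)$.
\end{enumerate}
\end{thmagain}

\begin{proof}
By the definitions, $m_n$ depends only on the letter and the $n$-past, and
\[
0\le m_n\le m_{n+1}\le g,\qquad g_n\le m_n+\var_n .
\]

\smallskip\noindent\emph{The recursion.}
Fix an enumeration of $A$. For $n=1,2,\ldots$ we define a weight $p_n\ge0$ and
a letter $f_n(x)$ depending only on the $n$-past of $x$. Write
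\[
s_n(a\mid x)=\sum_{k<n}p_k\one\{f_k(x)=a\},\qquad t_n=1-\sum_{k<n}p_k
\]
for the mass given to $a$ before step $n$ and for the total mass not yet
given out. Suppose that $s_n\le m_n$, as is the case for $n=1$. The numbers
$m_n(a\mid x)-s_n(a\mid x)$, $a\in A$, are then nonnegative and summable, and
they depend only on the $n$-past. Let $D_n(x)$ be the largest of them, let
$f_n(x)$ be the first letter attaining it, and set
\[
p_n=\inf_xD_n(x).
\]
Then $s_{n+1}\le m_n\le m_{n+1}$, so the recursion continues. Since
$s_n\le g$ for all $n$, we have $\sum_np_n\le1$.

\smallskip\noindent\emph{The inequality.}
Let $B\subseteq A$ be finite. In the sum
$t_n=\sum_a\bigl(g_n(a\mid x)-s_n(a\mid x)\bigr)$, bound each term with
$a\in B$ by $D_n(x)+\var_n$, and every other term by $\mu(a)$. Taking the
infimum over $x$ gives
\begin{equation}\label{eq:key}
t_n\le|B|\,(p_n+\var_n)+\mu(A\setminus B).
\end{equation}
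Both $p_n$ and $\var_n$ tend to $0$, so $\lim_nt_n\le\mu(A\setminus B)$, which
can be made arbitrarily small. Hence $\sum_np_n=1$. It follows that
$\lim_ns_n(\cdot\mid x)$ is a probability distribution lying below the
probability distribution $g(\cdot\mid x)$, and so the two are equal:
\begin{equation}\label{eq:mix}
g(a\mid x)=\sum_{n\ge1}p_n\one\{f_n(x)=a\}.
\end{equation}

\smallskip\noindent\emph{The coupling.}
It is routine to turn \eqref{eq:mix} into a representation. Given $X$, choose
the $L_i$ independently with
\begin{equation}\label{eq:bayes}
\PP(L_i=n\mid X)=\frac{p_n\one\{f_n(X_{<i})=X_i\}}{g(X_i\mid X_{<i})}.
\end{equation}
The denominator is almost surely positive, and these numbers sum to $1$
by~\eqref{eq:mix}. The rule commutes with the shift, so the coupling is
stationary. Let $\mathcal H=\sigma(X_i,L_i:i<0)$. The conditional law of
$(L_i)_{i<0}$ given $X$ depends only on $X_{<0}$, so
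$\PP(X_0=a\mid\mathcal H)=g(a\mid X_{<0})$. Multiplying by~\eqref{eq:bayes}
yields
\[
\PP(X_0=a,\ L_0=n\mid\mathcal H)=p_n\one\{f_n(X_{<0})=a\},
\]
where both sides vanish if $g(a\mid X_{<0})=0$. Summing over $a$ shows that
$L_0$ has law $(p_n)$ and is independent of $\mathcal H$. By stationarity, the
$L_i$ are i.i.d. The table values are $q_n(a\mid x)=\one\{f_n(x)=a\}$, which
proves (a).

\smallskip\noindent\emph{The expected look-back distance.}
If $A$ is finite and $\sum_n\var_n<\infty$, then (a) applies with $\mu$ the
counting measure. Summing \eqref{eq:key} with $B=A$ gives
\[
\EE L_0=\sum_{n\ge1}\PP(L_0\ge n)=\sum_{n\ge1}t_n
\le|A|\Bigl(1+\sum_{n\ge1}\var_n\Bigr).
\]
Conversely, take any representation. As $L_0$ is independent of the past,
$g=\sum_k\PP(L_0=k)\,q_k$. The partial sum
\begin{equation}\label{eq:u}
u_n=\sum_{k\le n}\PP(L_0=k)\,q_k
\end{equation}
depends only on the letter and the $n$-past, and
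$u_n\le g\le u_n+\PP(L_0>n)$. Conditioning on the $n$-past shows that $g_n$
lies between the same bounds. Hence $\var_n\le\PP(L_0>n)$, and summing over
$n\ge1$ completes the proof of (b).
\end{proof}

\subsection{Removing the dominating measure}\label{sec:char}

The recursion above is defined for every stationary process on $A$. Moreover,
whenever $t_n\to0$, it yields \eqref{eq:mix} and hence a deterministic
representation. Only the inequality needs to be changed.

\begin{proof}[Proof of Theorem \ref{thm:char}]
In any representation, the function $u_n$ in \eqref{eq:u} lies below $g$ and
depends on the past only through the $n$-past, so $u_n\le m_n$. The total mass
of $u_n(\cdot\mid x)$ is $\PP(L_0\le n)$. Therefore
\begin{equation}\label{eq:beta}
\beta_n\le\PP(L_0>n).
\end{equation}
If the representation is deterministic, then $u_n(\cdot\mid x)$ is supported
on at most $n$ letters, so $\tau_n\le\PP(L_0>n)$ as well. This proves that
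both conditions are necessary.

For sufficiency, run the recursion. For $k\ge0$, treat the $k$ most likely
letters of $g(\cdot\mid x)$ separately from the others to obtain
\[
t_n=\sum_a(g-m_n)(a\mid x)+\sum_a(m_n-s_n)(a\mid x)
\le\beta_n+kD_n(x)+\tau_k .
\]
Taking the infimum over $x$ gives
\begin{equation}\label{eq:key2}
t_n\le\beta_n+kp_n+\tau_k.
\end{equation}
If $\beta_n+\tau_n\to0$, then letting $n\to\infty$ and afterwards $k\to\infty$
shows that $t_n\to0$, as required.

If also $\sum_n(\beta_n+\tau_n)<\infty$, sum \eqref{eq:key2} over $n\le N$
with $k=\lfloor n/2\rfloor$. Since $\tau_0=1$ and
$\sum_{n\le N}np_n\le\sum_{n\le N}t_n$, this gives
\[
\frac12\sum_{n\le N}t_n\le1+\sum_{n\ge1}\beta_n+2\sum_{k\ge1}\tau_k .
\]
Letting $N\to\infty$ shows that $\EE L_0=\sum_nt_n$ is finite.
\end{proof}

\subsection{Examples}\label{sec:examples}

The first example shows that the factor $|A|$ in Section~\ref{sec:proof} is
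within a factor of $2$ of the best possible.

\begin{example}
Let the $X_i$ be independent and uniform on a finite set $A$, so that
$\var_n=0$ for all $n$. In a deterministic representation, each look-back
distance gives all of its weight to a single letter. Hence
$\PP(L_0=n)\le1/|A|$ for every $n$, and $\EE L_0\ge(|A|+1)/2$.\qed
\end{example}

It is asked in~\cite[Section 4]{BGK} whether a uniform martingale on a
countable alphabet, with a finite dominating measure and summable variations,
must have some representation with $\EE L_0<\infty$, not necessarily a
deterministic one. The next example shows that it need not. The device of
letting a distant state forbid one letter from a large set is taken
from~\cite[Example 5]{BGK}.

\begin{example}
Let $(N_i)_{i\in\ZZ}$ be i.i.d.\ with $\PP(N_0=j)=\pi_j=1/(j(j+1))$ for
$j\ge1$. Given this sequence, choose the $Z_i$ independently as follows. If
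$N_i=j$, then $Z_i$ is uniform on the $2^j-1$ residues modulo $2^j$ other than
that of $N_{i-j}$. The process $X_i=(N_i,Z_i)$ is stationary on the alphabet
$\{(j,z):j\ge1,\ z\in\ZZ/2^j\ZZ\}$. Since $N_0$ is independent of $X_{<0}$,
\[
g\bigl((j,z)\mid X_{<0}\bigr)
=\frac{\pi_j}{2^j-1}\,\one\{z\not\equiv N_{-j}\bmod 2^j\}.
\]
Thus $\mu(j,z)=\pi_j/(2^j-1)$ is a dominating measure of total mass at most
$2$. Two pasts with the same $n$-past give distributions at total variation
distance at most $\sum_{j>n}\pi_j/(2^j-1)\le2^{-n}$. As $g_n$ is an average of
such distributions, $X$ is a uniform martingale with $\var_n\le2^{-n}$.

On the event $E=\{N_{-1}=\cdots=N_{-n-1}=1\}$, the $n$-past is the word
$w=((1,0),\ldots,(1,0))$. For every letter $(j,z)$ with $j\ge n+2$, the event
$E\cap\{N_{-j}\equiv z\bmod 2^j\}$ has positive probability, and
$g((j,z)\mid X_{<0})=0$ on it. So $m_n((j,z)\mid x)=0$ for all these letters
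whenever $x$ has $n$-past $w$. Consequently,
\[
\beta_n\ge\sum_{j\ge n+2}\pi_j=\frac1{n+2}.
\]
By \eqref{eq:beta}, every representation of $X$ has $\EE L_0=\infty$.\qed
\end{example}

\section{Conclusion}

On a finite alphabet, the least possible expected look-back distance of a
deterministic representation is within a factor $|A|$ of $1+\sum_n\var_n$. The
best such factor lies between $(|A|+1)/2$ and $|A|$, and we have not
determined it. On an infinite alphabet the variations no longer control the
expected look-back distance, and Theorem~\ref{thm:char} shows that $\beta_n$
and $\tau_n$ take their place. The recursion depends on the conditional
distributions having atoms, so it does not address the separate results
of~\cite{BGK} for uncountable alphabets.

\begin{thebibliography}{9}

\bibitem{Berbee87}
H.~Berbee, \emph{Chains with infinite connections: uniqueness and Markov
representation}, Probab. Theory Related Fields \textbf{76} (1987), 243--253.

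\bibitem{BGK}
N.~Bushaw, K.~Gunderson and S.~Kalikow, \emph{Random-step Markov processes},
arXiv:1410.1457 (2014). Numbering refers to the version dated 4 October 2014.

\bibitem{CFF}
F.~Comets, R.~Fern\'andez and P.~A.~Ferrari, \emph{Processes with long memory:
regenerative construction and perfect simulation}, Ann. Appl. Probab.
\textbf{12} (2002), 921--943.

\bibitem{CKQGK}
S.~Compton, D.~Katz, B.~Qi, K.~Greenewald and M.~Kocaoglu,
\emph{Minimum-entropy coupling approximation guarantees beyond the
majorization barrier}, arXiv:2302.11838 (2023).

\bibitem{Kalikow90}
S.~Kalikow, \emph{Random Markov processes and uniform martingales}, Israel J.
Math. \textbf{71} (1990), 33--54.

\bibitem{Keane72}
M.~Keane, \emph{Strongly mixing $g$-measures}, Invent. Math. \textbf{16}
(1972), 309--324.

\bibitem{KDVH}
M.~Kocaoglu, A.~G.~Dimakis, S.~Vishwanath and B.~Hassibi, \emph{Entropic
causality and greedy minimum entropy coupling}, arXiv:1701.08254 (2017).

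\end{thebibliography}

\end{document}
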